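\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\Mon}{\operatorname{\sf Mon}}
\newcommand{\Gp}{\mbox{\sf -Gproj}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\lra}{\longrightarrow}

\title{Tensor products of CM-free algebras via zero sums and periodic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

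\begin{abstract}
Hu, Luo, Xiong and Zhou proved that CM-freeness passes from a tensor product of finite dimensional algebras to its factors, and conjectured the converse. We show that the implication they proved is the only general constraint. Over a field which is not algebraic over a finite field, the set of exponents $(d_1,\dots,d_n)$ for which $A_1^{\otimes d_1}\otimes\cdots\otimes A_n^{\otimes d_n}$ is not CM-free can be any upward closed subset of $\mathbb N^n\setminus\{0\}$. In particular, for every $n$ there is a connected algebra whose $n$-th tensor power is CM-free and whose next tensor power is CM-infinite. Over every field, the conjecture fails for a local algebra of dimension four, and we determine exactly when a tensor product of split syzygy-finite algebras is CM-free.
\end{abstract}

\section{Introduction}

Gorenstein projective modules go back to Auslander and Bridger \cite{AB} and, over arbitrary rings, to Enochs and Jenda \cite{EJ}. Over a Gorenstein algebra, their stable category is the singularity category \cite{Bu}. At the other extreme are the {\em CM-free} algebras, over which every finitely generated Gorenstein projective module is projective. They include the algebras of finite global dimension and the connected algebras with radical square zero which are not selfinjective \cite{Ch}. In commutative algebra they are called G-regular \cite{Ta}. An algebra is {\em CM-finite} if it has only finitely many indecomposable finitely generated Gorenstein projective modules up to isomorphism, and {\em CM-infinite} otherwise.

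A basic problem is to find out how far the Gorenstein projective modules over $A\otimes_kB$ are controlled by those over $A$ and $B$. Luo and Zhang \cite{LZ1,LZ2} described them by monic representations when $B$ is given by an acyclic quiver with monomial relations. Shen \cite{Sh} described them when one factor is Gorenstein. Hu, Luo, Xiong and Zhou \cite{HLXZ} introduced a monomorphism category $\Mon(B,A\Gp)$ for arbitrary $A$ and $B$. When one factor is Gorenstein, they showed that it contains all Gorenstein projective bimodules precisely if $B$ is CM-free. They also proved that the factors of a CM-free tensor product are CM-free, and that the converse holds over a splitting field if one factor is Gorenstein \cite[Corollaries 4.8 and 4.9]{HLXZ}. This led them to the following conjecture.

\medskip
{\bf\noindent Conjecture} (\cite[Section 4]{HLXZ}) {\it The tensor product of two CM-free finite dimensional algebras is CM-free.}
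\medskip

Over an imperfect field one has to exclude a trivial exception, namely $K\otimes_kK$ for a finite inseparable extension $K/k$. All algebras constructed below are given by quivers with relations, so inseparability plays no role.

We disprove the conjecture, and we determine which general relations do hold between the CM-freeness of different tensor products. We use two constructions.

\medskip
-{\bf via zero sums}. Let $\mathbb N=\{0,1,2,\dots\}$ and order $\mathbb N^n$ componentwise. Given algebras $A_1,\dots,A_n$, consider the set of those $d\in\mathbb N^n$ for which $A_1^{\otimes d_1}\otimes\cdots\otimes A_n^{\otimes d_n}$ is not CM-free. It does not contain $0$, and it is upward closed by \cite[Corollary 4.8]{HLXZ}. Our main result is that it satisfies no other condition.

\medskip
{\bf\noindent Theorem A} (Theorem \ref{thm-main}) {\it Let $k$ be a field which is not algebraic over a finite field, and let $\mathcal N$ be an upward closed subset of $\mathbb N^n\setminus\{0\}$. There are connected finite dimensional $k$-algebras $A_1,\dots,A_n$ such that
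$$A_1^{\otimes d_1}\otimes\cdots\otimes A_n^{\otimes d_n}\ \mbox{ is CM-free}\quad\Longleftrightarrow\quad (d_1,\dots,d_n)\notin\mathcal N.$$
If $\mathcal N$ contains no unit vector, then the products with exponent in $\mathcal N$ are CM-infinite.}
\medskip

Thus, for every $n\geq1$, there is an algebra $A$ with $A^{\otimes n}$ CM-free and $A^{\otimes(n+1)}$ CM-infinite. There are also $n+1$ algebras with a CM-infinite tensor product, any $n$ of which have a CM-free tensor product. So the conjecture cannot be repaired by asking that all products of a bounded number of factors be CM-free.

For the proof we construct algebras which carry integers, called charges. A tensor product of these algebras has a non-projective Gorenstein projective module exactly when charges taken from some of its factors add up to zero; see Theorem \ref{thm-zero-sum} for the precise statement. If the charges cancel, we write down a totally acyclic complex. The main work is the converse. We show that a totally acyclic complex over a shortest product which is not CM-free gives rise to a complex with many gradings. A weighted count of dimensions then forces the charges to cancel.

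\medskip
-{\bf via periodic modules}. The algebras in Theorem A are large. For two factors there is a much simpler construction, which works over any field.

\medskip
{\bf\noindent Theorem B} (Theorem \ref{thm-small}) {\it Over any field $k$, the four dimensional local algebra $A=k\langle x,y\rangle/(x^2,xy,y^2)$ is CM-free, and $A\otimes_kA$ is not.}
\medskip

Here $A$ has both a periodic left module and a periodic right module. For syzygy-finite algebras, such as monomial or representation-finite ones, periodic modules account for every failure of the conjecture. In contrast with Theorem A, CM-freeness can then be tested on pairs.

\medskip
{\bf\noindent Theorem C} (Theorem \ref{thm-syzygy}) {\it Let $A_1,\dots,A_n$ be syzygy-finite algebras for which $k$ is a splitting field. Their tensor product is CM-free if and only if every $A_i$ is CM-free and there are no $i\neq j$ such that $A_i$ has a periodic left module and $A_j$ has a periodic right module.}
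\medskip

Section 2 fixes notation and collects elementary facts. The algebras needed for Theorem A are defined and studied in Section 3, and the theorem is proved in Section 4. Section 5, which uses only Section 2, contains the proofs of Theorems B and C.

Two of the ideas we use have appeared before. Parameters of infinite multiplicative order were used to produce bounded non-periodic resolutions by Schulz \cite{Sc} and by Gasharov and Peeva \cite{GP}, and to separate the conditions defining Gorenstein projective modules by Jorgensen and \c{S}ega \cite{JS} and by Ringel and Zhang \cite{RZ}. Kimura, Mifune, Otake and Takahashi \cite[Section 5]{KMOT} combined exactness properties of two tensor factors to obtain a totally acyclic complex of infinite rank over a CM-free algebra. Proposition \ref{prop-periodic} can be viewed as a counterpart of their construction in finite rank.

\section{Preliminaries}

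This section contains the general facts on complexes and tensor products that we need.

\subsection{Convention}
Algebras are finite dimensional over a field $k$, modules are finitely generated, $\otimes$ means $\otimes_k$, and $\D=\Hom_k(-,k)$. We write $[n]=\{1,\dots,n\}$. The empty tensor product is $k$. Syzygies $\Omega X$ are taken with respect to projective covers, and $\tp X=X/\rad X$.

A {\em complex over} an algebra $\Lambda$ always means a complex
$$P:\quad\cdots\lra P_{m+1}\stackrel{d}{\lra}P_m\stackrel{d}{\lra}P_{m-1}\lra\cdots$$
of finitely generated projective left $\Lambda$-modules. It is {\em minimal} if $d(P_m)\subseteq\rad P_{m-1}$ for all $m$. For a right $\Lambda$-module $Y$ we put
$$h_m(Y):=\dim_kH_m(Y\otimes_\Lambda P),$$
and we say that $P$ is {\em exact on} $Y$ if $h_m(Y)=0$ for all $m\in\mathbb Z$.

\subsection{Totally acyclic complexes}
A complex $P$ over $\Lambda$ is {\em totally acyclic} if both $P$ and $\Hom_\Lambda(P,\Lambda)$ are acyclic. The {\em Gorenstein projective} modules are the cokernels of the differentials of such complexes.

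\begin{lem}\label{lem-basic}
Let $P$ be a complex over $\Lambda$.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$.] $P$ is totally acyclic if and only if it is exact on $\Lambda$ and on $\D\Lambda$.
\item[$(2)$.] $\Lambda$ is CM-free if and only if every totally acyclic complex over $\Lambda$ is contractible, if and only if every minimal one is zero.
\item[$(3)$.] $h_m(Y)\leq\dim Y\cdot h_m(\Lambda/\rad\Lambda)$ for every right module $Y$.
\end{itemize}
\end{lem}

\begin{proof}
(1) follows from $\Hom_\Lambda(P,\Lambda)\cong\D(\D\Lambda\otimes_\Lambda P)$. For (2), an acyclic complex over $\Lambda$ is contractible precisely when the cokernels of its differentials are projective. Moreover, every complex over $\Lambda$ is the direct sum of a minimal and a contractible one. (3) follows by induction on the length of $Y$.
\end{proof}

\begin{lem}\label{lem-linear}
Let $C$ be an exact complex of finite dimensional vector spaces, with decompositions $C_m=\bigoplus_aC_m(a)$. Call $C_{m-1}(b)$ or $C_{m+1}(b)$ a neighbour of $C_m(a)$ if the component of the differential between the two spaces is nonzero. Then $\dim C_m(a)$ is at most the sum of the dimensions of its neighbours.
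\end{lem}

\begin{proof}
The image of $C_m(a)$ under $d$ lies in the sum of its neighbours in degree $m-1$. The kernel of $d$ on $C_m(a)$ consists of boundaries. Hence it lies in the image of the composite $C_{m+1}\to C_m\to C_m(a)$, and this composite vanishes on the summands which are not neighbours.
\end{proof}

\subsection{Tensor products of algebras}
Let $P$ be a complex over $A\otimes B$ and let $Y$ be a right $A$-module. Then $Y\otimes_AP$ is a complex over $B$, and it is exact on a right $B$-module $Y'$ if and only if $P$ is exact on $Y\otimes Y'$. We use this, and the isomorphism $\D(A\otimes B)\cong\D A\otimes\D B$, without comment. The CM-free case of the next lemma is \cite[Corollary 4.8]{HLXZ}.

\begin{lem}\label{lem-descent}
If $A\otimes B$ is CM-free (respectively, CM-finite), then so is $A$.
\end{lem}

\begin{proof}
Suppose that all Gorenstein projective $A\otimes B$-modules lie in $\add X$. If $P$ is totally acyclic over $A$, then $P\otimes B$ is totally acyclic over $A\otimes B$. So $G\otimes B\in\add X$ for every Gorenstein projective $A$-module $G$, and restriction to $A$ gives $G\in\add({}_AX)$.
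\end{proof}

\section{Algebras with charges}

In Sections 3 and 4, the field $k$ is not algebraic over a finite field. We first define a family of algebras, and then study the totally acyclic complexes over their tensor products.

\subsection{Definitions}
Fix $N\geq1$ and integers $c_1,\dots,c_N$. We call $l\in[N]$ a {\em label} and $c_l$ its {\em charge}. Since $k$ contains $\mathbb Q$ or some $\mathbb F_p(t)$, we can choose multiplicatively independent elements $q_0,q_1,\dots,q_N\in k^\times$. For $\varepsilon\in\{0,1\}^N$ write $q^\varepsilon=q_1^{\varepsilon_1}\cdots q_N^{\varepsilon_N}$. Put
$$z:=2^{N+1}N,\qquad r_l:=z^{2N\max(-c_l,0)},\qquad s_l:=z^{2N\max(c_l,0)},$$
so that $s_l/r_l=z^{2Nc_l}$.

Let $B_l$ be the generalized Kronecker algebra with orthogonal idempotents $e_0,e_1$ for which $e_0B_le_1$ has the basis
$$a_\varepsilon,\quad b_{\varepsilon,\mu,\nu}\qquad(\varepsilon\in\{0,1\}^N,\ \mu\in[r_l],\ \nu\in[s_l]).$$
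The word {\em arrow} will refer only to these elements. Put
$$\chi(a_\varepsilon):=q^\varepsilon,\qquad\chi(b_{\varepsilon,\mu,\nu}):=q_0q^\varepsilon.$$
We adjoin an element $x$ with the relations
$$x^2=0,\qquad e_0x=xe_0,\qquad e_1x=xe_1,\qquad\alpha x=\chi(\alpha)\,x\alpha\quad\mbox{for each arrow }\alpha,$$
and obtain an algebra $T_l=B_l\oplus xB_l=B_l\oplus B_lx$. We need the following right $T_l$-modules, where $\eta\in\{0,1\}$.
\begin{itemize}\setlength\itemsep{0pt}
\item $L_l$ is the quotient of $T_l$ by the ideal generated by the arrows.
\item $U_{l,\eta}$ has $U_{l,\eta}e_0=k=U_{l,\eta}e_1$. The arrows $a_\varepsilon$ with $\varepsilon_l=\eta$ act as the identity map. All other arrows and $x$ act as zero.
\item $V_{l,\eta}$ has $V_{l,\eta}e_0=k^{r_l}$ and $V_{l,\eta}e_1=k^{s_l}$. An arrow $b_{\varepsilon,\mu,\nu}$ with $\varepsilon_l=\eta$ sends the $\mu$-th basis vector of $k^{r_l}$ to the $\nu$-th basis vector of $k^{s_l}$, and the other basis vectors to zero. All other arrows and $x$ act as zero.
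\end{itemize}

\begin{defn}
For a nonempty set $I\subseteq[N]$, let $T_I:=\prod_{l\in I}T_l$ and consider the right $T_I$-modules
$$L_I:=\bigoplus_{l\in I}L_l,\qquad M_I:=L_I\oplus\bigoplus_{l\in I}(U_{l,0}\oplus U_{l,1}),\qquad M'_I:=L_I\oplus\bigoplus_{l\in I}(V_{l,0}\oplus V_{l,1}).$$
We define $A_I$ to be the trivial extension $T_I\ltimes J_I$ of $T_I$ by the bimodule
$$J_I:=T_I\oplus T_I\oplus(\D M'_I\otimes M_I).$$
\end{defn}

The algebra $S_I:=A_I/\rad A_I$ is a product of $2|I|$ copies of $k$. The modules $M_I$ and $M'_I$ are nonzero at every vertex, so $A_I$ is connected. We regard $T_I$-modules as $A_I$-modules through the projection $A_I\to T_I$. Omitting the subscript $I$, we have exact sequences of right $A$-modules
\begin{gather}
0\lra T^2\oplus M^{\dim M'}\lra A\lra T\lra0,\label{seq-A}\\
0\lra\D T\lra\D A\lra(\D T)^2\oplus(M')^{\dim M}\lra0,\label{seq-DA}\\
0\lra S\stackrel{x}{\lra}L\lra S\lra0.\label{seq-L}
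\end{gather}
The first two split over the subalgebra $T$.

\subsection{Properties}
Let $I_1,\dots,I_n$ be nonempty subsets of $[N]$, and put
$$\Lambda:=A_{I_1}\otimes\cdots\otimes A_{I_n}.$$
We write $x_j$ for the element $x$ of the $j$-th factor.

\begin{prop}\label{prop-tests}
Let $P$ be a totally acyclic complex over $\Lambda$. Then $P$ is exact on $Y_1\otimes\cdots\otimes Y_n$ if $Y_j\in\{A_{I_j},M_{I_j}\}$ for all $j$, and also if $Y_j\in\{\D A_{I_j},M'_{I_j}\}$ for all $j$.
\end{prop}

\begin{proof}
Fix a position $j$ and a right module $Y'$ over the tensor product of the other factors. For a right $A_{I_j}$-module $X$ write $h'_m(X):=h_m(X\otimes Y')$, and omit the subscript $I_j$. The long exact sequences of \eqref{seq-A}--\eqref{seq-L} give
\begin{align}
h'_{m+1}(T)&\geq2h'_m(T)+h'_m(M)&&\mbox{if }h'_m(A)=0,\label{in-A}\\
h'_{m-1}(\D T)&\geq2h'_m(\D T)+h'_m(M')&&\mbox{if }h'_m(\D A)=0,\label{in-DA}\\
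|h'_m(S)-h'_{m-1}(S)|&\leq h'_m(L)+h'_{m-1}(L).\label{in-L}
\end{align}

We first bound the growth of $P$. Suppose that $h'_m(A)=0$ for $m\ll0$. A positive integer cannot be halved indefinitely, so \eqref{in-A} gives $h'_m(T)=0$ for $m\ll0$, and then $h'_m(M)=0$ for $m\ll0$. Starting from $\Lambda$ and applying this in the positions $1,\dots,n$ in turn, we get
$$h_m(M_{I_1}\otimes\cdots\otimes M_{I_n})=0\quad\mbox{for }m\ll0.$$
Starting from $\D\Lambda$ and using \eqref{in-DA}, we get $h_m(M'_{I_1}\otimes\cdots\otimes M'_{I_n})=0$ for $m\gg0$. The module $L_{I_1}\otimes\cdots\otimes L_{I_n}$ is a direct summand of both of these modules. Hence $h_m$ vanishes on it for $|m|\gg0$.

By \eqref{in-L}, if $h'_m(L)$ is bounded by a polynomial in $|m|$, then so is $h'_m(S)$. Applying this in each position, we see that $h_m(\Lambda/\rad\Lambda)$ is bounded by a polynomial in $|m|$. By Lemma \ref{lem-basic} (3), so is $h_m(Y)$ for each right $\Lambda$-module $Y$.

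Now suppose that $h'_m(A)=0$ for all $m$. If some $h'_m(T)$ were nonzero, then \eqref{in-A} would give exponential growth. So $h'_m(T)=0$, and therefore $h'_m(M)=0$, for all $m$. In the same way, if $h'_m(\D A)=0$ for all $m$, then $h'_m(M')=0$ for all $m$. Starting from $\Lambda$ or $\D\Lambda$ and replacing one factor at a time, we obtain the proposition.
\end{proof}

Let $L^{(j)}$ be obtained from $\Lambda/\rad\Lambda=S_{I_1}\otimes\cdots\otimes S_{I_n}$ by replacing the $j$-th factor with $L_{I_j}$. By \eqref{seq-L}, it is an extension of $\Lambda/\rad\Lambda$ by itself. For a minimal complex $P$, the corresponding connecting homomorphisms are maps
$$u_j:\tp P_m\lra\tp P_{m-1}.$$
They are given by the coefficient of $x_j$ in the differential.

\begin{cor}\label{cor-bijective}
Suppose that the tensor product of any $n-1$ of the $n$ factors of $\Lambda$ is CM-free. If $P$ is a minimal totally acyclic complex over $\Lambda$, then all the maps $u_j$ are bijective.
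\end{cor}

\begin{proof}
The module $L_{I_j}$ is a direct summand of $M_{I_j}$ and of $M'_{I_j}$. By Proposition \ref{prop-tests}, the complex $L_{I_j}\otimes_{A_{I_j}}P$ over $\bigotimes_{i\neq j}A_{I_i}$ is totally acyclic. So it is contractible, and $P$ is exact on $L^{(j)}$. The assertion follows from the long exact sequence.
\end{proof}

\section{CM-freeness via zero sums}

We keep the notation of Section 3. Theorem A will follow from the next result.

\begin{thm}\label{thm-zero-sum}
The following are equivalent for $\Lambda=A_{I_1}\otimes\cdots\otimes A_{I_n}$.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$.] $\Lambda$ is not CM-free.
\item[$(2)$.] There are a nonempty set $F\subseteq[n]$ and pairwise distinct labels $l_j\in I_j$, for $j\in F$, such that $\sum_{j\in F}c_{l_j}=0$.
\end{itemize}
If $(2)$ holds with $|F|\geq2$, then $\Lambda$ is CM-infinite.
\end{thm}

For any choice of labels $l_j\in I_j$, $j\in[n]$, we write
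$$R:=T_{l_1}\otimes\cdots\otimes T_{l_n},\qquad B:=B_{l_1}\otimes\cdots\otimes B_{l_n},\qquad e_v:=e_{v_1}\otimes\cdots\otimes e_{v_n}\quad(v\in\{0,1\}^n).$$
The algebra $R$ is a direct factor of $\mathbf T:=T_{I_1}\otimes\cdots\otimes T_{I_n}$, which is both a subalgebra and a quotient of $\Lambda$.

\subsection{Construction of totally acyclic complexes}

\begin{proof}[{\bf Proof of $(2)\Rightarrow(1)$ and of the last assertion}]
By Lemma \ref{lem-descent}, we may assume that $F=[n]$. Put $e:=e_{(0,\dots,0)}$ and $f:=e_{(1,\dots,1)}$. On $W:=(k^2)^{\otimes n}$ consider the operators
$$\gamma_j:=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]^{\otimes(j-1)}\otimes\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]\otimes1^{\otimes(n-j)}.$$
They satisfy $\gamma_j^2=1$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\neq j$. The elements $x_j$ commute and have square zero. So the formula
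$$\partial(y\otimes w):=\sum_{j=1}^nyx_j\otimes\gamma_jw$$
defines two complexes over $R$: a complex $C^e$ with $Re\otimes W$ in every degree, and a complex $C^f$ with $Rf\otimes W$ in every degree.

Since the charges add up to zero, we have $\prod_jr_{l_j}=\prod_js_{l_j}$. Choose a bijection $\pi:\prod_j[r_{l_j}]\to\prod_j[s_{l_j}]$. Let $\mathcal S\subseteq eRf$ be the set of all elements
$$a_\varepsilon\otimes\cdots\otimes a_\varepsilon\qquad\mbox{and}\qquad b_{\varepsilon,\mu_1,\nu_1}\otimes\cdots\otimes b_{\varepsilon,\mu_n,\nu_n},$$
where $\varepsilon_l=0$ for $l\notin\{l_1,\dots,l_n\}$ and $(\nu_1,\dots,\nu_n)=\pi(\mu_1,\dots,\mu_n)$. For $\omega\in\mathcal S$, the function $\chi$ takes the same value on all $n$ tensor factors of $\omega$. Call this value $\chi(\omega)$, and put
$$\omega_m:=\sum_{\omega\in\mathcal S}\chi(\omega)^{-m}\omega\qquad(m\in\mathbb Z).$$
Then $\omega_mx_j=x_j\omega_{m-1}$ for all $j$. Therefore the maps $y\otimes w\mapsto y\omega_m\otimes w$ form a chain map $\varphi:C^e\to C^f$. Let $Q$ be its mapping cone. Then $P:=\Lambda\otimes_{\mathbf T}Q$ is a nonzero minimal complex over $\Lambda$.

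We claim that $P$ is totally acyclic. The sequences \eqref{seq-A} and \eqref{seq-DA} split over $T$, and summands belonging to other direct factors of $\mathbf T$ contribute nothing. So it suffices to show that $Q$ is exact on $Y=Y_1\otimes\cdots\otimes Y_n$ whenever
$$Y_j\in\{T_{l_j},L_{l_j},U_{l_j,0},U_{l_j,1}\}\mbox{ for all }j,\quad\mbox{or}\quad Y_j\in\{\D T_{l_j},L_{l_j},V_{l_j,0},V_{l_j,1}\}\mbox{ for all }j.$$

Suppose first that some $Y_j$ is $T_{l_j}$, $\D T_{l_j}$ or $L_{l_j}$. Then $Y_je_0$ and $Y_je_1$ are free over $k[x]/(x^2)$. Filter $\bigotimes_{i\neq j}Y_i$ by its radical series. On the resulting subquotients of $Y\otimes_RC^e$ and $Y\otimes_RC^f$, the differential is $x_j\otimes\gamma_j$, which is exact. Hence $C^e$, $C^f$ and $Q$ are exact on $Y$.

Otherwise $Y=\bigotimes_jU_{l_j,\eta_j}$ or $Y=\bigotimes_jV_{l_j,\eta_j}$. As the labels are distinct, exactly one of the vectors $\varepsilon$ used in $\mathcal S$ satisfies $\varepsilon_{l_j}=\eta_j$ for all $j$. So $\omega_m:Ye\to Yf$ is a nonzero scalar in the first case, and a nonzero multiple of the permutation matrix of $\pi$ in the second. Thus $Y\otimes_R\varphi$ is an isomorphism, and $Q$ is exact on $Y$. This proves the claim, and $\Lambda$ is not CM-free.

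Let $n\geq2$ and $\lambda\in k^\times$. The construction also works with $\lambda\gamma_2$ in place of $\gamma_2$. It gives Gorenstein projective modules $G_\lambda:=\cok(P_1\to P_0)$ of bounded dimension, with minimal projective resolutions $P_{\geq0}$. The composites of connecting homomorphisms
$$u_1^2,\ u_2^2:\ \Tor_2^\Lambda(\Lambda/\rad\Lambda,G_\lambda)\lra\Tor_0^\Lambda(\Lambda/\rad\Lambda,G_\lambda)$$
are nonzero and satisfy $u_2^2=\lambda^2u_1^2$. By naturality, $\lambda^2$ depends only on the isomorphism class of $G_\lambda$. Since $k$ is infinite, we get infinitely many isomorphism classes of bounded dimension. Hence $\Lambda$ is CM-infinite.
\end{proof}

\subsection{Gradings and a dimension count}

We turn to $(1)\Rightarrow(2)$. The construction of $\Lambda$ commutes with field extensions, and a nonzero minimal totally acyclic complex remains one after such an extension. So we may assume that $k$ is algebraically closed. After omitting some factors, we may also assume that $\Lambda$ is not CM-free, while the product of any $n-1$ of its factors is. We shall prove (2) with $F=[n]$.

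Let $P$ be a nonzero minimal totally acyclic complex over $\Lambda$. Choose labels $l_j\in I_j$ such that
$$Q:=R\otimes_\Lambda P\neq0.$$
This is a minimal complex over $R$. By Proposition \ref{prop-tests},
\begin{equation}\label{eq-exact}
Q\mbox{ is exact on }\bigotimes_{j=1}^nU_{l_j,\eta_j}\mbox{ and on }\bigotimes_{j=1}^nV_{l_j,\eta_j}\mbox{ for all }\eta\in\{0,1\}^n.
\end{equation}
Put $X_m:=\tp Q_m$. By Corollary \ref{cor-bijective}, the maps $u_j:X_m\to X_{m-1}$ are bijective. Regard $B$ as $R/(x_1,\dots,x_n)$, and put $\bar Q:=B\otimes_RQ$. This is a minimal complex over $B$ with the same tops $X_m$.

Let $\Gamma\subseteq k^\times$ be the free abelian group generated by $q_0,\dots,q_N$. For a homomorphism $\xi:\Gamma\to\mathbb Q$ and an arrow $\alpha$, we abbreviate $\xi(\chi(\alpha))$ to $\xi(\alpha)$.

\begin{lem}\label{lem-grading}
Let $\xi_1,\dots,\xi_n:\Gamma\to\mathbb Q$ be homomorphisms with $\xi_1+\cdots+\xi_n=0$. Grade $B$ by giving the idempotents $e_v$ degree zero, and each arrow $\alpha$ of the $j$-th factor degree $-\xi_j(\alpha)$. Then $\bar Q$ can be made into a complex of $\mathbb Q$-graded $B$-modules such that
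$$\delta(v,w):=\dim(e_vX_m)_w\qquad(v\in\{0,1\}^n,\ w\in\mathbb Q)$$
does not depend on $m$.
\end{lem}

\begin{proof}
Let $E$ be the span of the idempotents $e_v$. Identify $Q_m$ with $R\otimes_EX_m$, and $\bar Q_m$ with its subspace $B\otimes_EX_m$. For $y\in\bar Q_m$ there is a unique expansion in squarefree monomials in the $x_j$,
$$d(y)=\bar d(y)+\sum_jx_ju_j(y)+\sum_{i<j}x_ix_ju_{ij}(y)+\cdots,$$
with coefficients in $\bar Q_{m-1}$. Here $\bar d$ is the differential of $\bar Q$, and $u_j$ induces the map of the same name on the tops. Let $\sigma_j$ be the automorphism of $B$ defined by $bx_j=x_j\sigma_j(b)$. Since $d$ is $R$-linear, we have
$$u_j(by)=\sigma_j(b)u_j(y),\qquad u_{ij}(by)=\sigma_i\sigma_j(b)u_{ij}(y).$$
The equation $d^2=0$ gives
$$u_j\bar d+\bar du_j=0,\qquad u_iu_j+u_ju_i+u_{ij}\bar d+\bar du_{ij}=0\quad(i<j).$$
As $\bar Q$ is minimal, $u_i$ and $u_j$ anticommute on the tops for $i\neq j$. Each $u_j:\bar Q_m\to\bar Q_{m-1}$ is a semilinear map between projective modules which is bijective on the tops. Hence it is bijective.

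For $j<n$ put $\theta_j:=u_n^{-2}u_j^2$ and $\tau_j:=\sigma_n^{-2}\sigma_j^2$. Then $\theta_j$ is a $\tau_j$-semilinear automorphism of the complex $\bar Q$. On the tops, the maps $\theta_j$ commute with each other and with $u_n$. By a monomial of $B$ we mean a tensor product of arrows and idempotents $e_0,e_1$. Every monomial is an eigenvector of all the $\tau_j$.

We construct, for $j=0,\dots,n-1$, a grading of the complex $\bar Q$ by $(k^\times)^j$ with two properties:
\begin{itemize}\setlength\itemsep{0pt}
\item[(a)] each monomial acts homogeneously, and its degree is the list of its eigenvalues under $\tau_1,\dots,\tau_j$;
\item[(b)] the induced grading of $X_m$ is its decomposition into simultaneous generalized eigenspaces of $\theta_1,\dots,\theta_j$.
\end{itemize}
There is nothing to do for $j=0$. Given the grading for $j-1$, let $\theta'_j$ be the degree-preserving component of $\theta_j$. It commutes with $\bar d$, and it is $\tau_j$-semilinear by (a). By (b), the map $\theta_j$ preserves degrees on the tops. So $\theta'_j$ and $\theta_j$ agree on the tops, and $\theta'_j$ is bijective. Decompose each homogeneous component of $\bar Q_m$ into generalized eigenspaces of $\theta'_j$. If $\tau_j(b)=\rho b$, then $b$ maps the generalized $\lambda$-eigenspace into the generalized $\rho\lambda$-eigenspace. Thus we obtain the grading for $j$.

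Finally, extend each $\xi_j$ to a homomorphism $k^\times\to\mathbb Q$, which is possible because $\mathbb Q$ is divisible. Give the component indexed by $(\lambda_1,\dots,\lambda_{n-1})$ the rational degree $-\frac12\sum_{j<n}\xi_j(\lambda_j)$. An arrow $\alpha$ of the $j$-th factor then has degree $-\xi_j(\alpha)$ if $j<n$, and degree $\sum_{i<n}\xi_i(\alpha)=-\xi_n(\alpha)$ if $j=n$. By (b), the bijection $u_n:e_vX_m\to e_vX_{m-1}$ preserves degrees. This proves the lemma.
\end{proof}

Fix $\xi_1,\dots,\xi_n$ as in Lemma \ref{lem-grading}, rational numbers $t_1,\dots,t_n$, and an integer $K$ with $z^K\geq2^{N+1}n$. Let $Y_j$ be one of the four modules $U_{l_j,\eta}$, $V_{l_j,\eta}$, placed in position $j$. Its {\em heights} are the numbers
$$\xi_j(\alpha)+t_j-\log_z\frac{\dim Y_je_1}{\dim Y_je_0},$$
where $\alpha$ runs through the arrows which act nontrivially on $Y_j$. The logarithm is $0$ for $U_{l_j,\eta}$ and $2Nc_{l_j}$ for $V_{l_j,\eta}$. We call $Y_j$ {\em high} if all its heights are at least $K$, and {\em low} if they are all at most $-K$.

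\begin{lem}\label{lem-count}
There is a $v\in\{0,1\}^n$ with the following property. If $Y_j$ is high whenever $v_j=0$ and low whenever $v_j=1$, then $Q$ is not exact on $Y=Y_1\otimes\cdots\otimes Y_n$.
\end{lem}

\begin{proof}
Take the grading of Lemma \ref{lem-grading}. The function $\delta$ is nonzero and has finite support. Choose $(v,w)$ such that
$$\delta(v,w)\,z^{\,w+t_1v_1+\cdots+t_nv_n}$$
is maximal. Let $Y$ be as in the statement, and suppose that $Q$ is exact on $Y$.

Choose isomorphisms of graded modules $\bar Q_m\cong B\otimes_EX_m$. The $x_j$ annihilate $Y$, so $C:=Y\otimes_RQ=Y\otimes_B\bar Q$. Its terms decompose as
$$C_m=\bigoplus_{v',w'}C_m(v',w'),\qquad C_m(v',w'):=Ye_{v'}\otimes(e_{v'}X_m)_{w'}.$$
We estimate the neighbours of $C_m(v,w)\neq0$. Expand $\bar d$ in the monomials of $B$. By minimality, each monomial which occurs has arrows $\alpha_j$ in a nonempty set $H$ of positions, and idempotents elsewhere. It acts as zero on $Y$ unless each $\alpha_j$ acts nontrivially on $Y_j$. Write $\kappa_j$ for the height of $Y_j$ given by $\alpha_j$, and $1_H$ for the indicator vector of $H$.

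A neighbour $C_{m-1}(v',w')$ arises from such a monomial with $v_j=0$ for all $j\in H$, and
$$v'=v+1_H,\qquad w'=w+\sum_{j\in H}\xi_j(\alpha_j).$$
By the choice of $(v,w)$,
$$\frac{\dim C_{m-1}(v',w')}{\dim C_m(v,w)}\leq\prod_{j\in H}\frac{\dim Y_je_1}{\dim Y_je_0}\,z^{-\xi_j(\alpha_j)-t_j}=\prod_{j\in H}z^{-\kappa_j}\leq z^{-K|H|},$$
because these $Y_j$ are high. For a neighbour $C_{m+1}(v',w')$ we have $v_j=1$ for all $j\in H$, $v'=v-1_H$ and $w'=w-\sum_{j\in H}\xi_j(\alpha_j)$. The corresponding quotient is at most $\prod_{j\in H}z^{\kappa_j}\leq z^{-K|H|}$, because these $Y_j$ are low.

A nonempty set $H$ occurs in at most one of the two cases. The function $\chi$ takes at most $2^N$ values on the arrows acting nontrivially on $Y_j$. Hence $H$ accounts for at most $2^{N|H|}$ neighbours. Lemma \ref{lem-linear} now gives
$$1\leq\sum_{\emptyset\neq H\subseteq[n]}(2^Nz^{-K})^{|H|}\leq\Big(1+\frac1{2n}\Big)^n-1<1,$$
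a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of $(1)\Rightarrow(2)$}]
For $0\leq l\leq N$, let $p_l:\Gamma\to\mathbb Z$ be the exponent of $q_l$. We apply Lemma \ref{lem-count} twice.

\medskip\noindent
{\em Claim 1: The labels $l_1,\dots,l_n$ are pairwise distinct.}
\medskip

Suppose, after renumbering, that $l_1=l_2=l$. Take $K=n$, which is allowed since $z^n\geq2^{N+1}\cdot2^{n-1}$. Put
$$\xi_j=2np_{l_j},\quad t_j=-n\quad(j\geq3),\qquad\xi_1=2n^2p_l,\quad t_1=-n^2,$$
$$\xi_2=-\xi_1-\sum_{j\geq3}\xi_j,\qquad t_2=2n^2-n.$$
In a position $j\neq2$, the module $U_{l_j,1}$ is high and $U_{l_j,0}$ is low. In position $2$, the heights of $U_{l,0}$ are at least $t_2-2n(n-2)=3n$, and those of $U_{l,1}$ are at most $t_2-2n^2=-n$. So in every position one of $U_{l_j,0}$, $U_{l_j,1}$ is high and the other is low. Whatever $v$ is, Lemma \ref{lem-count} contradicts \eqref{eq-exact}.

\medskip\noindent
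{\em Claim 2: The total charge $c:=c_{l_1}+\cdots+c_{l_n}$ is zero.}
\medskip

By Claim 1 we have $n\leq N$, so we may take $K=1$. Put
$$\xi_j=2p_{l_j}+2Nc_{l_j}p_0,\quad t_j=-1\quad(j<n),\qquad\xi_n=-\sum_{j<n}\xi_j.$$
In a position $j<n$, all heights of $U_{l_j,\eta}$ and of $V_{l_j,\eta}$ are equal to $2\eta-1$. So both modules are high for $\eta=1$ and low for $\eta=0$. In position $n$, the heights of $U_{l_n,0}$ lie in the interval $[t_n-2(N-1),\,t_n]$, and those of $V_{l_n,0}$ lie in the translate of this interval by $-2Nc$.

If $c\geq1$, take $t_n=2N-1$. Then $U_{l_n,0}$ is high and $V_{l_n,0}$ is low. If $c\leq-1$, take $t_n=-1$. Then $U_{l_n,0}$ is low and $V_{l_n,0}$ is high. In either case, let $v$ be given by Lemma \ref{lem-count}. Put $\eta_j=1-v_j$ for $j<n$, and $\eta_n=0$. Depending on $v_n$, one of the modules $\bigotimes_jU_{l_j,\eta_j}$ and $\bigotimes_jV_{l_j,\eta_j}$ satisfies the hypothesis of that lemma. This contradicts \eqref{eq-exact}. Hence $c=0$, and Theorem \ref{thm-zero-sum} is proved.
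\end{proof}

\subsection{The possible sets of exponents}

\begin{thm}\label{thm-main}
Let $k$ be a field which is not algebraic over a finite field, and let $\mathcal N\subseteq\mathbb N^n\setminus\{0\}$ be upward closed. There are connected algebras $A_1,\dots,A_n$, each given by a quiver with relations, such that $A_1^{\otimes d_1}\otimes\cdots\otimes A_n^{\otimes d_n}$ is CM-free if and only if $d\notin\mathcal N$. If $\mathcal N$ contains no unit vector, then this product is CM-infinite for every $d\in\mathcal N$.
\end{thm}

\begin{proof}
If $\mathcal N$ is empty, take all $A_i=k$. Otherwise, by Dickson's lemma, $\mathcal N$ has finitely many minimal elements $g^1,\dots,g^p$. Let $m_a\geq1$ be the sum of the coordinates of $g^a$, and choose an integer $\beta$ greater than all $m_a$. Put $N=\sum_am_a$, and divide $[N]$ into sets $G_1,\dots,G_p$ with $|G_a|=m_a$. Give one label of $G_a$ the charge $-(m_a-1)\beta^a$, and each of the others the charge $\beta^a$.

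The total charge of a subset of $G_a$ is $y_a\beta^a$ for an integer $y_a$ with $|y_a|<\beta$. Here $y_a=0$ precisely when the subset is empty or all of $G_a$. An equation $\sum_ay_a\beta^a=0$ forces all $y_a$ to vanish, since the first nonzero $y_a$ would be divisible by $\beta$. Therefore a set of labels has total charge zero if and only if it is a union of some of the $G_a$.

Divide $[N]$ into disjoint sets $I_1,\dots,I_n$ with $|I_i\cap G_a|=g^a_i$ for all $i$ and $a$. Put $A_i:=A_{I_i}$ if $I_i\neq\emptyset$, and $A_i:=k$ otherwise. By Theorem \ref{thm-zero-sum}, the product with exponent $d$ fails to be CM-free if and only if some nonempty set of labels of total charge zero has at most $d_i$ elements in $I_i$ for every $i$. This happens if and only if $g^a\leq d$ for some $a$, that is, $d\in\mathcal N$. If $\mathcal N$ contains no unit vector, then all $m_a\geq2$, and the last assertion of Theorem \ref{thm-zero-sum} applies.
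\end{proof}

We record the case of a single relation among the charges, which is immediate from Theorem \ref{thm-zero-sum}.

\begin{cor}\label{cor-powers}
Let $n\geq1$ and $N=n+1$, and take the charges $1,\dots,1,-n$.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$.] The algebra $A_{[N]}^{\otimes d}$ is CM-free for $d\leq n$ and CM-infinite for $d>n$.
\item[$(2)$.] The algebra $A_{\{1\}}\otimes\cdots\otimes A_{\{N\}}$ is CM-infinite, and it becomes CM-free if any one factor is omitted.
\end{itemize}
\end{cor}

\begin{rem}
Write the algebra in Corollary \ref{cor-powers} (2) as $\Lambda'\otimes\Lambda''$, by dividing the factors into two nonempty groups in any way. Both $\Lambda'$ and $\Lambda''$ are CM-free. So the filtration category of \cite[Section 5]{HLXZ} contains only projective modules, and the same holds for $\Mon(\Lambda'',\Lambda'\Gp)$ by \cite[Lemma 4.1]{HLXZ}. Hence neither construction yields any of the infinitely many indecomposable non-projective Gorenstein projective modules.
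\end{rem}

\section{CM-freeness via periodic modules}

In this section $k$ is an arbitrary field. A module $X$ is {\em periodic} if $X\neq0$ and $\Omega^pX\cong X$ for some $p\geq1$.

\subsection{Two factors}

\begin{prop}\label{prop-periodic}
If $A$ has a periodic left module and $B$ has a periodic right module, then $A\otimes B$ is not CM-free.
\end{prop}

\begin{proof}
Repeating minimal projective resolutions, we get nonzero minimal periodic acyclic complexes $C$ over $A$ and $C'$ over $B\opp$. Let $2p$ be a common even period. Regard $C$ and $C'':=\Hom_{B\opp}(C',B)$ as $\mathbb Z/2p$-graded complexes, and form $C\otimes C''$ with the usual sign rule. Read as a periodic $\mathbb Z$-graded complex, this is a nonzero minimal complex $P$ over $A\otimes B$. By the K\"unneth formula over $k$, it is acyclic because $C$ is. It is exact on $\D A\otimes\D B$ because $\D B\otimes_BC''\cong\D C'$ is acyclic. Now apply Lemma \ref{lem-basic}.
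\end{proof}

In the following example the complex can be taken to have rank one.

\begin{thm}\label{thm-small}
The algebra $A=k\langle x,y\rangle/(x^2,xy,y^2)$ is CM-free. Over $\Lambda=A\otimes A$, the module
$$G:=\Lambda/\Lambda(x\otimes1+1\otimes y)$$
is Gorenstein projective and not projective. Its restriction to the first factor is not Gorenstein projective.
\end{thm}

\begin{proof}
The algebra $A$ has the basis $1,x,y,yx$, and $x\cdot\rad A=0$. Hence the cycles of a minimal totally acyclic complex over $A$ are modules over $A/AxA=k[y]/(y^2)$. So they are direct sums of copies of $k$ and of $A/AxA\cong Ax$. Right multiplication by $x$ on $A$ has kernel and image $Ax$. It gives a projective resolution of $Ax$, and we find
$$\Ext^1_A(Ax,A)\cong\rad A/xA\neq0.$$
Since $\Omega k=Ax\oplus ky$, we also have $\Ext^2_A(k,A)\neq0$. So neither $k$ nor $Ax$ is Gorenstein projective. The cycles therefore vanish, and $A$ is CM-free.

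Put $w_\pm:=x\otimes1\pm1\otimes y$. Then $w_+w_-=0=w_-w_+$. Right multiplication by $w_+$ and $w_-$ in turn defines a minimal complex $P$ with all terms $\Lambda$. Filter $P$ by the radical series of the second factor. On the subquotients the differential is right multiplication by $x\otimes1$, so $P$ is acyclic. The complex $\Hom_\Lambda(P,\Lambda)$ is given by left multiplication by $w_\pm$. Filter it by the radical series of the first factor. Left multiplication by $y$ on $A$ has kernel and image $yA$, so this complex is acyclic too. Thus $G$ is Gorenstein projective.

If $G$ were projective over the first factor, then its resolution would split over that factor. It would then stay exact in positive degrees after applying $k\otimes_A-$ there. But the resulting differentials are right multiplication by $\pm y$ on $A$, with a kernel of dimension three and an image of dimension one. So $G$ is not projective over the first factor, and hence not over $\Lambda$. As $A$ is CM-free, the restriction is not Gorenstein projective.
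\end{proof}

The last assertion gives a negative answer to the question in \cite[Section 3]{Sh} whether Gorenstein projective bimodules restrict to Gorenstein projective modules.

\subsection{Syzygy-finite algebras}

We call an algebra {\em syzygy-finite} if, for some $s\geq0$, only finitely many isomorphism classes of indecomposable left or right modules occur as direct summands of $s$-th syzygies. Representation-finite algebras and algebras with radical square zero have this property. So do monomial algebras, since their second syzygies are direct sums of one-sided ideals generated by paths \cite{ZH}.

\begin{lem}\label{lem-syzygy}
Let $A$ be a syzygy-finite algebra without periodic left modules. Then every acyclic complex over $A$ is contractible.
\end{lem}

\begin{proof}
Suppose that $P$ is a nonzero minimal acyclic complex, and put $Z_m:=\cok(P_{m+1}\to P_m)$. Then $Z_{m+1}\cong\Omega Z_m$. The indecomposable summands of all the $Z_m$ belong to a finite set, so those of finite projective dimension have bounded projective dimension. It follows that $Z_m$ has infinite projective dimension for $m\ll0$.

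The number of indecomposable summands of $Z_m$ of infinite projective dimension is nondecreasing in $m$. So it is a positive constant for $m\ll0$. In this range we can choose such summands $W_m$ so that $\Omega W_m$ is the direct sum of $W_{m+1}$ and a module of finite projective dimension. Two of the $W_m$ are isomorphic. Hence $\Omega^pW\cong W\oplus W'$ for some $p\geq1$, where $W$ has infinite and $W'$ has finite projective dimension. Then $\Omega^iW$ is periodic for large $i$, a contradiction.
\end{proof}

\begin{thm}\label{thm-syzygy}
Let $A_1,\dots,A_n$ be syzygy-finite algebras for which $k$ is a splitting field. Then $\Lambda=A_1\otimes\cdots\otimes A_n$ is CM-free if and only if the following hold.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$.] Every $A_i$ is CM-free.
\item[$(2)$.] There are no $i\neq j$ such that $A_i$ has a periodic left module and $A_j$ has a periodic right module.
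\end{itemize}
\end{thm}

\begin{proof}
The conditions are necessary by Lemma \ref{lem-descent} and Proposition \ref{prop-periodic}. Assume that they hold, and let $P$ be a minimal totally acyclic complex over $\Lambda$. Put $S_i:=A_i/\rad A_i$. Since $k$ is a splitting field, $\Lambda/\rad\Lambda=S_1\otimes\cdots\otimes S_n$. It suffices to show that $P$ is exact on this module, for then $P=0$.

Let $Y$ be a right module over $\bigotimes_{j\neq i}A_j$, and let $C$ be the complex over $A_i$ obtained by tensoring $P$ with $Y$. If $P$ is exact on $A_i\otimes Y$ and $A_i$ has no periodic left module, then $C$ is contractible by Lemma \ref{lem-syzygy}. If $P$ is exact on $\D A_i\otimes Y$ and $A_i$ has no periodic right module, then the same lemma applies to $\Hom_{A_i}(C,A_i)$, and again $C$ is contractible. In both cases $P$ is exact on $S_i\otimes Y$.

If no $A_i$ has a periodic left module, we start from $\Lambda$ and replace its factors by the $S_i$ one at a time. If no $A_i$ has a periodic right module, we do the same starting from $\D\Lambda$. Otherwise, by (2), only one of the algebras, say $A_1$, has a periodic module on either side. Put $S:=S_2\otimes\cdots\otimes S_n$. The same replacements show that $P$ is exact on $A_1\otimes S$ and on $\D A_1\otimes S$. So $S\otimes_{A_2\otimes\cdots\otimes A_n}P$ is totally acyclic over $A_1$, and it is contractible by (1). Hence $P$ is exact on $S_1\otimes S$, as required.
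\end{proof}

\begin{rem}
We do not know whether Theorem \ref{thm-main} holds over finite fields and their algebraic extensions. All our counterexamples are noncommutative, and we leave open whether the conjecture holds for commutative algebras over a splitting field.
\end{rem}

\end{document}
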